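\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\DR}{_{\mathrm{dR}}}
\newcommand{\Be}{_{\mathrm B}}
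\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\topl}{^{\mathrm{top}}}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\RH}{\eta_{\mathrm{RH}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Coh}{\mathrm{Coh}^-}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\AnCoh}{\mathbf{AnCoh}^-}
\newcommand{\AnPerf}{\mathbf{AnPerf}}
\newcommand{\bfMap}{\mathbf{Map}}
\newcommand{\bfSol}{\mathbf{Sol}}
\newcommand{\dStn}{\mathrm{dStn}_{\mathbb C}}
\newcommand{\dAnSt}{\mathrm{dAnSt}_{\mathbb C}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Riemann-Hilbert for singular spaces and Artin stacks]{The derived Riemann-Hilbert correspondence\\ for singular spaces and Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
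We prove that the Riemann-Hilbert transformation induces an equivalence $\bfMap(X\Be,Y)\simeq\bfMap(X\DR,Y)$ for every derived complex analytic stack $X$ and every locally geometric derived analytic stack $Y$. The same holds with coefficients in perfect and almost perfect complexes. This removes from the theorems of Porta and of Holstein-Porta both the smoothness of the source and the algebraic and Tannakian hypotheses on the target. The result follows from an existence and uniqueness theorem for horizontal sections of Artin stacks with a flat connection over a singular space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle with a flat connection on a complex manifold is determined by its local system of horizontal sections. P.\ Deligne proved this for families of coherent sheaves \cite[I.2.23]{Del}. Following C.\ Simpson, one can view it as a property of a single morphism of analytic stacks, the \emph{Riemann-Hilbert transformation}
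\[ \RH\colon X\DR\to X\Be . \]
The de Rham shape $X\DR$ is obtained from $X$ by identifying infinitely near points, and the Betti shape $X\Be$ is the constant stack on the homotopy type of $X$. Vector bundles on these two stacks are flat bundles and local systems, respectively. In derived geometry the correspondence takes the following form:

\begin{thm-intro}[{M.\ Porta, \cite[Theorem 6.11]{Por}}]\label{intro:porta}
Let $X$ be a smooth analytic space, and let $F$ be the stack $\AnPerf$ of perfect complexes or the stack $\AnCoh$ of almost perfect complexes. Then
\[ \RH^*\colon\bfMap(X\Be,F)\to\bfMap(X\DR,F) \]
is an equivalence of derived analytic stacks.
\end{thm-intro}

Both sides make sense for any $X$ and any $F$. This leaves two problems, the first of which is raised in the introduction of \cite{Por}:
\begin{enumerate}
\item which stacks $F$ can serve as coefficients?
\item does $X$ have to be smooth?
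\end{enumerate}

On the first problem, Simpson had treated compact manifolds and underived ``good connected'' $n$-stacks \cite[Theorem 9.1]{Sim}. The most general derived result that we know is due to J.\ Holstein and M.\ Porta \cite[Corollary 7.6]{HP}, and it is the one used in recent applications such as \cite{KTY}. There $X$ is smooth, and $F$ is the analytification of a geometric derived algebraic stack $Z$ that is Tannakian and satisfies $\mathrm{QCoh}(Z)\simeq\mathrm{Ind}(\Perf(Z))$. The proof reduces to Theorem \ref{intro:porta} by Tannaka duality, so it is confined to targets that can be recovered from their perfect complexes.

On the second problem, the case of cohomology without parameters is the formal Poincar\'e lemma of Deligne, Herrera-Lieberman and Hartshorne \cite{HL,Har}. B.\ To\"en and G.\ Vezzosi \cite{TV} proved a correspondence for certain linear crystals along derived foliations, which applies to some singular morphisms.

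We call a derived analytic stack \emph{Artin} if it is a union of open substacks, each of which is $n$-geometric for some $n$. Our main result allows every Artin stack as a target and puts no condition on the source.

\begin{thm-intro}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Let $X$ be any derived analytic stack, for instance an analytic space with arbitrary singularities. Let $F$ be any Artin stack, or one of $\AnPerf$ and $\AnCoh$. Then
\[ \RH^*\colon\bfMap(X\Be,F)\to\bfMap(X\DR,F) \]
is an equivalence of derived analytic stacks.
\end{thm-intro}

\begin{rem}
The target need not be algebraic, separated, smooth or connected, and its stabilizers are arbitrary. Examples are the quotient of a derived analytic space by any complex Lie group, and $\mathrm K(G,n)$ for any commutative complex Lie group $G$. The Artin condition cannot be weakened to the existence of a deformation theory (Remark \ref{rem:sharp}).
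\end{rem}

Our second result allows the target to vary along $X$. A family of Artin stacks over $X\DR$ is a family over $X$ with a flat, nonlinear connection. We show that the Cauchy problem for such a connection has a contractible space of solutions.

\begin{thm-intro}[cf.\ Theorem \ref{thm:cauchy}]\label{intro:cauchy}
Let $X$ be an analytic space and $S$ a derived analytic space. Let $\cY\to S\times X\DR$ be a morphism whose base change to every derived Stein space is Artin. For all points $s\in S$ and $x\in X$, restriction is an equivalence from the space of germs at $(s,x)$ of sections of $\cY$ to the space of germs at $s$ of sections of $\cY$ over $S\times\{x\}$.
\end{thm-intro}

It follows that an Artin stack with a flat connection is determined by its sheaf of horizontal sections (Corollary \ref{cor:ff}). We also obtain a relative correspondence for locally trivial morphisms, which include the smooth morphisms of Deligne's theorem (Corollary \ref{cor:relative}).

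The proof has two parts, and it does not use Theorem \ref{intro:porta}. When $X$ is a disc, a flat connection is just a vector field, which we lift to a chart and integrate. We then pass to polydiscs, and from there to all spaces by resolution of singularities. This last step requires maps to an Artin stack to descend along blow-ups. We reduce that problem to the derived base changes of the blow-up of the plane at a point, where it becomes a nonlinear Cousin problem on $\bP^1$ (Theorem \ref{thm:excision}).

Several ideas come from earlier work. Induction on the dimension by blow-ups is the method of \cite{HL,Har}, and the last step of Proposition \ref{prop:blowup} is Voevodsky's argument for cd-structures \cite{Voe}. Derived blow-up squares are used as a descent condition in \cite{AHI}. In algebraic geometry, derived $h$-descent for almost perfect complexes and for maps to certain $1$-stacks is due to Halpern-Leistner and Preygel \cite{HLP}. Lemmas \ref{lem:cousin} and \ref{lem:gluing} adapt Cartan's attaching lemma and the gluing of sprays in Oka theory \cite[Chapter 5]{For}. Proposition \ref{prop:line} is suggested by the dictionary between formal groups and Lie algebras \cite{DAGX}. The induction on the Postnikov tower of the parameter space follows \cite{Por}.

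\bigskip
\paragraph{\textbf{Notations}}
We write $\cS$ for the $\infty$-category of spaces, and follow \cite{HTT,HA} for higher category theory. Analytic spaces are complex, Hausdorff and second countable, and may be nonreduced. They are underived unless we say ``derived''. Orbifolds are treated as stacks. Fiber products and operations on modules are derived, and indexing is homological. We write $\bA^n$ and $\bP^n$ for the analytic affine and projective spaces, and $*$ for the point.

\section{Review of derived \texorpdfstring{$\CC$}{C}-analytic stacks}

We work in the framework of \cite{DAGIX,PY1,PY2}, which is summarized in \cite[\S2]{Por}. A derived analytic space $T$ has an underlying topological space $T\topl$. Its structure sheaf is a functor $\Omega\mapsto\cO_T(\Omega)$ from Stein open subsets of the spaces $\CC^n$ to sheaves of spaces on $T\topl$. The value on $\CC$ is a sheaf of connective commutative algebras, again written $\cO_T$, and $\cO_T(\Omega)\subset\cO_T^n$ consists of the tuples whose values at all points lie in $\Omega$. The truncation $\trunc T=(T\topl,\pi_0\cO_T)$ is an analytic space, on which the sheaves $\pi_i\cO_T$ are coherent. We write $T\red$ for its reduction.

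A morphism $T\to P$ is a continuous map $\varphi$ with a natural transformation $\varphi^{-1}\cO_P\to\cO_T$ that is local, meaning that it preserves values at points. It is a closed immersion if its truncation is.

\begin{thm}[{\cite[\S\S11--12]{DAGIX}, \cite[\S5]{PY2}}]\label{thm:basic}\leavevmode
\begin{enumerate}
\item Derived analytic spaces admit finite limits. Analytic spaces form a full subcategory, whose inclusion has right adjoint $\trunc$. Maps $T\to\bA^n$ are $n$-tuples of sections of $\cO_T$.
\item If $Z\to T$ is a closed immersion and $g\colon T'\to T$ is any morphism, then the structure sheaf of $Z\times_TT'$ is $g^*\cO_Z$.
\item The projection $T\times\bA^m\to T$ is flat, so pullback along it is $t$-exact. A morphism to $T$ is smooth if and only if it is locally isomorphic to such a projection.
\end{enumerate}
\end{thm}

For a finite local $\CC$-algebra $R$, it follows that
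\begin{equation}\label{eq:artinian}
\cO_{T\times\Sp R}\simeq\cO_T\otimes_\CC R .
\end{equation}
Indeed, embed $\Sp R$ in $\bA^n$ at the origin. By (2), it suffices to see that the pullback to $T\times\bA^n$ of a finite length module $N$ supported at $0$ is $\cO_T\otimes_\CC N$. Induction on the length reduces this to $N=\CC$, which is (2) again.

We denote by $\Coh(T)$ the $\infty$-category of $\cO_T$-modules whose homotopy sheaves are coherent and, locally on $T$, vanish in sufficiently negative degrees. Three classical theorems extend to it by passing to homotopy sheaves:
\begin{itemize}
\item if $\trunc T$ is Stein, then $\pi_i\Gamma(T,\cF)=\Gamma(T,\pi_i\cF)$ (Cartan);
\item proper direct images preserve $\Coh$ (Grauert);
\item the stalk and the derived fiber of $\cF$ at a point are both zero, or have the same lowest nonzero degree (Nakayama).
\end{itemize}

We also use the following facts on sheaves of spaces.
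\begin{enumerate}
\item[(S1)] On $T\topl$ and on its closed subsets, equivalences are detected on stalks. This holds because these spaces locally have finite covering dimension \cite[7.2.1.12, 7.2.3.6]{HTT}.
\item[(S2)] If $K\subset T\topl$ is compact, then $\cG(K)\coloneqq\colim_{U\supset K}\cG(U)$ is the space of sections of $\cG|_K$. Moreover $\cG(K_1\cup K_2)\simeq\cG(K_1)\times_{\cG(K_1\cap K_2)}\cG(K_2)$ \cite[7.1.5.6, 7.3.4.9]{HTT}.
\item[(S3)] If $V$ is a contractible space, then $\cG(T\topl)\simeq(\pr^{-1}\cG)(T\topl\times V)$ \cite[\S A.2]{HA}.
\end{enumerate}

A \emph{stack} is a sheaf of spaces on the $\infty$-category $\dStn$ of derived Stein spaces, for the topology of open covers. Stacks form an $\infty$-topos $\dAnSt$, with internal hom $\bfMap$. We write $F(A)=\Map(A,F)$. A stack $F$ restricts to a sheaf $F_T$ on each $T\topl$. The stalk functors $F\mapsto F_{T,t}$ preserve colimits and finite limits. They detect equivalences by (S1), so every stack is hypercomplete.

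The functors $T\mapsto\Coh(T)$ and $T\mapsto\Perf(T)$ are sheaves of $\infty$-categories, written $\AnCoh$ and $\AnPerf$. We extend them to all stacks by taking limits. To handle the first together with stacks of spaces, we put
\[ \mathbf M_k(T)\coloneqq\Fun(\Delta^k,\Coh(T))^\simeq,\qquad k=0,1 . \]
The two functors $\Fun(\Delta^k,-)^\simeq$ preserve limits and jointly detect equivalences of $\infty$-categories.

Geometric stacks and their smooth morphisms are defined by the usual induction \cite[\S2]{PY1}. The $(-1)$-geometric stacks are the derived Stein spaces. An $n$-geometric stack is covered by smooth morphisms from derived Stein spaces, whose \v Cech nerves consist of $(n-1)$-geometric stacks. Geometric stacks are stable under finite limits, and hence so are Artin stacks. A \emph{chart} of an Artin stack $Y$ is a smooth morphism from a derived Stein space. Every morphism $T\to Y$ lifts locally to a chart.

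For connective $M\in\Coh(T)$, let $T[M]$ be the split square-zero extension. It has a projection $d_0\colon T[M]\to T$ and a zero section.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 5.44]{PY2}}]\label{thm:deformation}
Let $T$ be a derived Stein space, put $T_n=\mathrm t_{\le n}T$, and let $Y$ be an Artin stack.
\begin{enumerate}
\item Put $M=\pi_{n+1}(\cO_T)[n+2]$. There are a retraction $d$ of the zero section and a square
\[ \begin{tikzcd} T_n[M]\arrow{r}{d_0}\arrow{d}[swap]{d}&T_n\arrow{d}\\ T_n\arrow{r}&T_{n+1}\end{tikzcd} \]
that induces a pullback square of structure sheaves.
\item We have $Y(T)\simeq\lim_nY(T_n)$.
\item Let $\sigma$ be a section of a morphism $Y\to T$. There is $\mathbb L_\sigma\in\Coh(T)$, compatible with base change in $T$, such that the space of extensions of $\sigma$ to a $T$-morphism $T[M]\to Y$ is naturally $\Map(\mathbb L_\sigma,M)$ for connective $M\in\Coh(T)$.
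\end{enumerate}
\end{thm}

The reference proves (2) and (3) for geometric stacks. Both are local on $T$, so they hold for Artin stacks.

\begin{lem}\label{lem:lifting}
Let $P\to Y$ be a smooth morphism of Artin stacks and $Z\to T$ a closed immersion of derived analytic spaces. Given $T\to Y$, every lift $Z\to P$ extends to a lift $T\to P$ near any point of $Z$.
\end{lem}

\begin{proof}
By base change we may assume $Y=T$. Locally, $Z\to P$ factors through a chart of $P$, which we may take to be open in $T\times\bA^m$. We then have to extend $m$ germs of functions up to homotopy. This is possible because $\pi_0\cO_T\to\pi_0\cO_Z$ is surjective.
\end{proof}

\section{De Rham and Betti shapes of stacks}

The \emph{de Rham shape} of a stack $X$ is defined by $X\DR(T)=X(T\red)$. If $X$ is an analytic space, it is a sheaf of sets. The functor $(-)\DR$ takes ordinary fiber products of analytic spaces to fiber products, and closed immersions to monomorphisms.

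Let $\Pi(T)$ be the homotopy type of $T\topl$. For $K\in\cS$, the presheaf $\underline K=\Map(\Pi(-),K)$ is a stack \cite[A.3.1]{HA}. Hence $\Pi$ extends to a functor $\dAnSt\to\cS$ that is left adjoint to $K\mapsto\underline K$. Analytic spaces can be triangulated \cite{Loj}, so contractible open subsets form a basis of their topology. All stalks of $\underline K$ are therefore equal to $K$, and $\underline K$ is the constant stack.

\begin{defin}
The \emph{Betti shape} of a stack $X$ is $X\Be\coloneqq\underline{\Pi(X)}$. The \emph{Riemann-Hilbert transformation}
\[ \RH\colon X\DR\to(X\Be)\DR\simeq X\Be \]
is obtained by applying $(-)\DR$ to the unit $X\to X\Be$.
\end{defin}

For an analytic space $X$, it sends a morphism $T\red\to X$ to the underlying map of homotopy types. So it is the transformation of \cite[\S3]{Por}.

\begin{lem}\label{lem:colimits}
The functors $(-)\DR$ and $(-)\Be$ preserve colimits.
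\end{lem}

\begin{proof}
The stalks of $X\DR$ and $X\Be$ at $(T,t)$ are $X_{T\red,t}$ and $\Pi(X)$. Both preserve colimits in $X$.
\end{proof}

\section{Excision in analytic geometry}

In this section we show that Artin stacks treat two kinds of squares as pushouts.

\begin{defin}
Consider a commutative square of derived analytic spaces
\[ \begin{tikzcd} E\arrow{r}\arrow{d}&T'\arrow{d}\\ Z\arrow{r}&T.\end{tikzcd} \]
\begin{enumerate}
\item It is a \emph{Milnor square} if all four maps are homeomorphisms, $E\to T'$ is a closed immersion, and $\cO_T\simeq\cO_{T'}\times_{\cO_E}\cO_Z$.
\item It is an \emph{elementary blow-up square} if it is the base change along some $T\to\bA^2$ of the square formed by $\{0\}\subset\bA^2$ and $\bP^1\subset\mathrm{Bl}_0\bA^2$.
\end{enumerate}
A stack is \emph{excisive} if it takes all these squares to pullback squares.
\end{defin}

Let $Y$ be a pointed stack. We write $Y\langle T,t\rangle$ for the fiber of $Y_{T,t}\to Y(*)$ over the base point, that is, for the space of germs of pointed maps $(T,t)\to Y$. A \emph{germ functor} is a functor from pointed Artin stacks to $\cS$ that preserves finite limits and takes smooth morphisms to $\pi_0$-surjections. By Lemma \ref{lem:lifting}, $Y\mapsto Y\langle T,t\rangle$ is a germ functor.

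\begin{lem}\label{lem:germ}
A morphism of germ functors that is an equivalence on pointed derived Stein spaces is an equivalence.
\end{lem}

\begin{proof}
Open immersions are smooth monomorphisms, so a germ functor $\Phi$ inverts them. We may thus assume that $Y$ is $n$-geometric, and argue by induction on $n$. Choose a pointed chart $P\to Y$ whose \v Cech nerve $P_\bullet$ consists of $(n-1)$-geometric stacks. Then $\Phi(P_\bullet)$ is the \v Cech nerve of the $\pi_0$-surjection $\Phi(P)\to\Phi(Y)$. Hence $\Phi(Y)\simeq|\Phi(P_\bullet)|$, naturally in $\Phi$.
\end{proof}

\begin{lem}\label{lem:spaces}
Let $(q_i\colon Z_i\to T)$ be a finite nonempty diagram of derived analytic spaces over $T$. Assume that each $q_i$ is surjective and that $\cO_T\simeq\lim_iq_{i*}\cO_{Z_i}$ as modules. Let $P$ be a derived analytic space and $\varphi\colon T\topl\to P\topl$ a continuous map. Then the space of morphisms $T\to P$ over $\varphi$ is the limit of the spaces of morphisms $Z_i\to P$ over $\varphi q_i$.
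\end{lem}

\begin{proof}
The map $\cO_T(\Omega)\to\lim_iq_{i*}\cO_{Z_i}(\Omega)$ is an equivalence for $\Omega=\CC^n$. It is then an equivalence for every $\Omega$, since the condition on values can be tested on any $Z_i$. So natural transformations $\varphi^{-1}\cO_P\to\cO_T$ are compatible families of natural transformations $(\varphi q_i)^{-1}\cO_P\to\cO_{Z_i}$. Locality is also a condition on values, and can be tested on any $Z_i$.
\end{proof}

\begin{prop}\label{prop:milnor}
Artin stacks and $\AnCoh$ take Milnor squares to pullback squares.
\end{prop}

\begin{proof}
Identify the four topological spaces. For an Artin stack $Y$, we may check the claim on the stalks at a point $t$, and then on the fibers over $Y(*)$. So we must show that
\[ Y\langle T,t\rangle\to Y\langle T',t\rangle\times_{Y\langle E,t\rangle}Y\langle Z,t\rangle \]
is an equivalence for pointed $Y$. The target is a germ functor. Indeed, to lift one of its points along a smooth morphism, lift first on $Z$, restrict the lift to $E$, and extend it to $T'$ by Lemma \ref{lem:lifting}. Lemmas \ref{lem:germ} and \ref{lem:spaces} now apply.

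The functor $\Coh(T)\to\Coh(T')\times_{\Coh(E)}\Coh(Z)$ has an exact right adjoint, given by $\cF_{T'}\times_{\cF_E}\cF_Z$. The unit is an equivalence because $\cO_T\simeq\cO_{T'}\times_{\cO_E}\cO_Z$. It remains to see that the right adjoint kills no nonzero object. Take a point where one of the three stalks is nonzero. They have the same derived fiber, so after a shift they are all connective with nonzero $\pi_0$. At this point $\pi_0\cF_{T'}\to\pi_0\cF_E$ is surjective. Hence $\pi_0(\cF_{T'}\times_{\cF_E}\cF_Z)$ surjects onto $\pi_0\cF_Z\ne0$.
\end{proof}

For blow-ups we need one analytic ingredient.

\begin{lem}\label{lem:cousin}
Let $K_1,K_2\subsetneq\bP^1$ be compact, and put $K_{12}=K_1\cap K_2$. Let $\gamma\colon(\CC^e\times\CC^m,0)\to\CC^m$ be a holomorphic germ with $\gamma(0,u)=u$. Let $h$ be a holomorphic map to $\CC^e$, defined near $0\times K_{12}$ in $\CC^d\times\bP^1$ and vanishing along $0\times\bP^1$. Then there are holomorphic maps $u_i$ to $\CC^m$, defined near $0\times K_i$ and vanishing along $0\times\bP^1$, such that $u_2=\gamma(h,u_1)$ near $0\times K_{12}$.
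\end{lem}

\begin{proof}
We may assume $\infty\notin K_{12}$. Choose a bounded open set $U_0\subset\CC$ containing $K_{12}$ such that $h(\tau,\zeta)$ is defined and bounded for small $\tau$ and $\zeta\in U_0$. The compact sets $K_i\smallsetminus U_0$ are disjoint, so they have open neighbourhoods $N_i$ with disjoint closures. Put $U_i=U_0\cup N_i$. Choose a smooth function $\chi$ on $\bP^1$ equal to $0$ on $N_1$ and to $1$ on $N_2$.

Write $H(U)$ for the Banach space of bounded holomorphic maps $U\to\CC^m$. For $c\in H(U_0)$, extend $c\,\bar\partial\chi$ by zero and let $v$ be its Cauchy transform. Then $v$ is continuous on $\bP^1$, we have $\bar\partial v=c\,\bar\partial\chi$, and $\sup|v|$ is at most a constant times $\|c\|$. Extend $\chi c$ by zero to $U_1$ and $(\chi-1)c$ by zero to $U_2$. The formulas
\[ \lambda_1c=\chi c-v,\qquad\lambda_2c=(\chi-1)c-v \]
define bounded operators $\lambda_i\colon H(U_0)\to H(U_i)$ with $\lambda_1c-\lambda_2c=c$ on $U_0$.

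The map $\Theta(\tau,c)=\gamma(h(\tau,\cdot),\lambda_1c)-\lambda_2c\in H(U_0)$ is holomorphic near the origin of $\CC^d\times H(U_0)$, and $\Theta(0,c)=c$. The implicit function theorem gives a holomorphic germ $c(\tau)$ with $c(0)=0$ and $\Theta(\tau,c(\tau))=0$. Take $u_i(\tau,\cdot)=\lambda_ic(\tau)$.
\end{proof}

For the rest of this section, $q\colon T'\to T$ is either the projection $T\times\bP^1\to T$ or a base change of $\mathrm{Bl}_0\bA^2\to\bA^2$. In both cases $T'$ is closed in $T\times\bP^1$, and $q$ is proper and surjective. In the second case, Theorem \ref{thm:basic}(2) gives a cofiber sequence
\begin{equation}\label{eq:koszul}
\cO(-1)\to\cO\to\cO_{T'}
\end{equation}
on $T\times\bP^1$. By flatness and the classical cohomology of $\bP^1$, applied to each $\pi_i\cO_T$, the direct images of $\cO$ and $\cO(-1)$ on $T$ are $\cO_T$ and $0$. Thus in both cases
\begin{equation}\label{eq:pushO}
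\cO_T\simeq q_*\cO_{T'} .
\end{equation}

Fix a point $t$ over which $q$ is not a local isomorphism. The fiber of $\trunc q$ over $t$ is $C=\{t\}\times\bP^1$. For a pointed Artin stack $Y$ and a compact set $K\subset C$, put
\[ Y\langle K\rangle\coloneqq\colim_{U\supset K}\fib\big(Y(U)\to Y(U\cap C)\big). \]
Here $U$ is open in $T'$, and the fiber is taken over the constant map. This functor of $Y$ preserves finite limits and depends only on a neighbourhood of the base point.

We call $K$ \emph{good} if $Y\mapsto Y\langle K\rangle$ is a germ functor. To prove that $K$ is good, it suffices to lift every point of $Y\langle K\rangle$ to every pointed chart of $Y$. Finite sets are good, by Lemma \ref{lem:lifting} applied to $C\subset T'$.

\begin{lem}\label{lem:gluing}
Let $K_1,K_2\subsetneq C$ be compact sets such that $K_{12}=K_1\cap K_2$ is good. Let $(P,p)\to Y$ be a pointed chart and $a\in Y\langle K_1\cup K_2\rangle$. If $a$ lifts to $P$ over $K_1$ and over $K_2$, then it lifts over $K_1\cup K_2$.
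\end{lem}

\begin{proof}
All morphisms below are pointed and are defined near the base points. A chart of $P\times_YP$ is smooth over $P$ by the first projection. So it can be written as
\[ \kappa\colon P\times\bA^m\to P\times_YP,\qquad(b,u)\mapsto(b,b\cdot u). \]
Here $(b,u)\mapsto b\cdot u$ is a morphism over $Y$, its source being mapped to $Y$ through $b$. Consider the morphism
\[ P\times\bA^m\times\bA^m\to P\times_YP,\qquad(b,v,u)\mapsto(b\cdot v,b\cdot u). \]
On the closed subspace $\{p\}\times\{0\}\times\bA^m$ it lifts through $\kappa$, by $u\mapsto(p,u)$. Lemma \ref{lem:lifting} extends this lift. The first component of the extension is homotopic to $b\cdot v$. Calling the second one $\gamma$, we get
\begin{equation}\label{eq:gamma}
(b\cdot v)\cdot\gamma(b,v,u)\simeq b\cdot u\quad\text{as pointed morphisms over }Y,\qquad\gamma(p,0,u)=u .
\end{equation}

For compact $K\subset K_1\cup K_2$, let $L(K)$ be the fiber of $P\langle K\rangle\to Y\langle K\rangle$ over $a$. The operation $b\cdot u$ induces maps $L(K)\times\bA^m\langle K\rangle\to L(K)$ that commute with restriction. Choose $b_i\in L(K_i)$. Since $K_{12}$ is good, the pair $(b_1,b_2)$ lifts through $\kappa$ over $K_{12}$. In other words, $b_2\simeq b_1\cdot v$ in $L(K_{12})$ for some $v\in\bA^m\langle K_{12}\rangle$.

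We claim that there are $u_i\in\bA^m\langle K_i\rangle$ with
\begin{equation}\label{eq:split}
u_2\simeq\gamma(b_1,v,u_1)\quad\text{in }\bA^m\langle K_{12}\rangle .
\end{equation}
A compact set $K\subsetneq C$ has a basis of Stein neighbourhoods in $T'$, because every proper open subset of $\bP^1$ is Stein. By Cartan's theorem, $\pi_0\bA^m\langle K\rangle=\Gamma(K,\cI)^m$, where $\cI\subset\pi_0\cO_{T'}$ is the ideal of $C$. So \eqref{eq:split} is an equation between holomorphic functions on $\trunc T'$.

Embed the germ of $\trunc T$ in $(\CC^d,0)$ and that of $\trunc P\times\bA^m$ in $(\CC^e,0)$. Extend $\gamma$ to a germ on $\CC^e\times\CC^m$. By Cartan's theorem, the coordinates of $(b_1,v)$ extend to a map $h$ defined near $0\times K_{12}$ in $\CC^d\times\bP^1$. We still have $\gamma(0,u)=u$, and $h$ vanishes along $C$. Lemma \ref{lem:cousin}, followed by restriction to $\trunc T'$, proves the claim.

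By \eqref{eq:gamma} and \eqref{eq:split}, we have $b_2\cdot u_2\simeq b_1\cdot u_1$ in $L(K_{12})$. By (S2), $L(K_1\cup K_2)$ is nonempty.
\end{proof}

\begin{cor}\label{cor:good}
The curve $C$ is good.
\end{cor}

\begin{proof}
Let $K\subsetneq C$ be compact and convex in some affine coordinate. We show that $K$ is good by induction on its real dimension, starting from points. Suppose that some $a\in Y\langle K\rangle$ does not lift to a pointed chart. Cut $K$ into two closed convex halves whose intersection has smaller dimension. By Lemma \ref{lem:gluing}, $a$ fails to lift over one of them. Repeating this, we find compact sets that shrink to a point and over which $a$ does not lift. But $a$ lifts on a neighbourhood of that point, a contradiction.

Thus proper circular arcs and closed discs are good. A circle is a union of two arcs meeting in two points, and $C$ is a union of two discs meeting in a circle. Two more applications of Lemma \ref{lem:gluing} finish the proof.
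\end{proof}

\begin{prop}\label{prop:rigidity}\leavevmode
\begin{enumerate}
\item For every Artin stack $Y$, the following square is a pullback:
\[ \begin{tikzcd} Y_{T,t}\arrow{r}\arrow{d}&(q_*Y_{T'})_t\arrow{d}\\ Y(*)\arrow{r}&Y(C).\end{tikzcd} \]
\item The functor $q^*\colon\Coh(T)\to\Coh(T')$ is fully faithful. Its image consists of the complexes whose restriction to every fiber of $\trunc q$ is constant, that is, pulled back from a point.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $q$ is proper, the induced map on vertical fibers is $Y\langle T,t\rangle\to Y\langle C\rangle$. By Corollary \ref{cor:good}, this is a morphism of germ functors. By Lemma \ref{lem:germ}, we may assume that $Y$ is a derived Stein space. Then $Y(*)\simeq Y(C)$. For $U\subset T$ open, a morphism $q^{-1}U\to Y$ is constant on the fibers of $q$. As $q$ is a topological quotient map, the underlying continuous map factors uniquely through $U\topl$. Lemma \ref{lem:spaces} and \eqref{eq:pushO} now give $Y(U)\simeq Y(q^{-1}U)$.

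(2) The functor $q_*$ preserves $\Coh$ and satisfies the projection formula. So $q^*$ is fully faithful by \eqref{eq:pushO}. Let $\cF$ be constant on the fibers, and let $\cG$ be the cofiber of $q^*q_*\cF\to\cF$. Then $q_*\cG=0$, and $\cG$ is constant on the fibers, since constant complexes on $\bP^1$ are stable under cofibers. It suffices to show that $\cG|_C=0$ for each $t$ as above.

Let $\CC_t$ be the skyscraper sheaf at $t$. We have $\pi_0(q^*\CC_t)=\cO_C$. There is at most one other nonzero homotopy sheaf, namely $\pi_1(q^*\CC_t)=\cO_C(-1)$ in the blow-up case, by \eqref{eq:koszul}. Since $\cG|_C$ is constant, $\Gamma(C,\cG|_C(-1))=0$. Hence
\[ \Gamma(C,\cG|_C)\simeq q_*(\cG\otimes q^*\CC_t)_t\simeq(q_*\cG\otimes\CC_t)_t=0 . \]
A constant complex with no cohomology is zero.
\end{proof}

\begin{thm}\label{thm:excision}
Artin stacks are excisive, and so are $\mathbf M_0$ and $\mathbf M_1$.
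\end{thm}

\begin{proof}
By Proposition \ref{prop:milnor}, only elementary blow-up squares remain. Proposition \ref{prop:rigidity} applies both to $T'\to T$ and to $E=Z\times\bP^1\to Z$, and these maps have the same curves $C$ as fibers. By (2), a complex on $T'$ descends to $T$ if and only if its restriction to $E$ descends to $Z$. With full faithfulness, this proves the claim for $\AnCoh$.

For an Artin stack $Y$ we check the claim on stalks. Outside $Z$, the map $q$ is an isomorphism. For $t\in Z$, consider
\[ \begin{tikzcd} Y_{T,t}\arrow{r}\arrow{d}&Y_{Z,t}\arrow{r}\arrow{d}&Y(*)\arrow{d}\\ (q_*Y_{T'})_t\arrow{r}&(q_*Y_E)_t\arrow{r}&Y(C).\end{tikzcd} \]
The right and outer squares are pullbacks by (1). Hence so is the left one.
\end{proof}

\section{Acyclic morphisms}

We now draw from excision two consequences for de Rham shapes.

\begin{defin}
A morphism of stacks $A\to B$ is \emph{acyclic} if $F(B')\to F(A\times_BB')$ is an equivalence for every excisive stack $F$ and every $B'\to B$. A family $\{B_i\to B\}$ is \emph{covering} if a morphism of stacks over $B$ is acyclic as soon as its base changes to all the $B_i$ are.
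\end{defin}

Colimits in $\dAnSt$ commute with base change. So it suffices to test acyclicity on derived Stein spaces $B'$.

\begin{lem}\label{lem:formal}\leavevmode
\begin{enumerate}
\item Acyclic morphisms are stable under base change, composition and pushout. If $g$ and $hg$ are acyclic, then so is $h$.
\item Acyclic morphisms, and families that are jointly effective epimorphisms, are covering. A composite of covering families is covering. A family that is refined by a covering family is covering.
\end{enumerate}
\end{lem}

\begin{proof}
Stability under base change is part of the definition. The morphisms inverted by all excisive stacks are stable under colimits and satisfy two-out-of-three. Applying this after each base change gives (1).

Let $B'\to B$ be acyclic, and let $A_1\to A_2$ be a morphism over $B$ whose base change $A_1'\to A_2'$ is acyclic. Then $A_1'\to A_1$ and $A_1'\to A_2$ are acyclic, so $A_1\to A_2$ is acyclic by (1). If $\coprod B_i\to B$ is an effective epimorphism, then every stack over $B$ is a colimit of stacks whose maps to $B$ factor through some $B_i$. So this family is covering. The last two assertions follow from the definition and stability under base change.
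\end{proof}

\begin{lem}\label{lem:divisibility}
Let $f_1,\dots,f_r$ be sections of $\pi_0\cO_T$ on a derived Stein space $T$. There is a covering family of derived Stein spaces $T_j\to T$, on each of which the $f_i$ are totally ordered by divisibility.
\end{lem}

\begin{proof}
Treating one pair at a time, we may assume $r=2$. Form the elementary blow-up square of $(f_1,f_2)\colon T\to\bA^2$. These squares are stable under base change, so the map of stacks $T'\amalg_EZ\to T$ is acyclic. Hence $\{T'\to T,\ Z\to T\}$ is covering. Since $E\to Z$ has a section, $T'\to T$ alone is covering. Locally on $T'$, one of $f_1,f_2$ divides the other.
\end{proof}

\begin{lem}\label{lem:closed}
Let $X_1,X_2$ be closed subspaces of an analytic space $X$ whose underlying sets cover $X$. Then $\{(X_i)\DR\to X\DR\}$ is covering, and the following morphism is acyclic:
\[ (X_1)\DR\amalg_{(X_1\cap X_2)\DR}(X_2)\DR\to X\DR . \]
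\end{lem}

\begin{proof}
For the first claim, it suffices to show that each derived Stein space $T\to X\DR$ has a covering family whose members factor through $(X_1)\DR$ or $(X_2)\DR$. Working locally, choose equations $f_i$ for $X_1$ and $g_j$ for $X_2$. Pull them back to $T\red$ and lift them to $\pi_0\cO_T$. By Lemma \ref{lem:divisibility} and symmetry, we may assume that $f_1$ divides every $g_j$. The products $f_1g_j$ vanish at all points of $T$, hence so do the $g_j^2$. Thus $T\red\to X$ factors through $X_2$.

The second claim follows, because the morphism becomes an equivalence over each of the subobjects $(X_i)\DR$.
\end{proof}

\begin{prop}\label{prop:blowup}
Let $X'\to X$ be the ordinary blow-up of an analytic space along a closed subspace $Z$, and let $E$ be the preimage of $Z$. Then $X'\DR\amalg_{E\DR}Z\DR\to X\DR$ is acyclic.
\end{prop}

\begin{proof}
We first show that $\{X'\DR,Z\DR\}$ is covering. Working locally, let $f_1,\dots,f_r$ generate the ideal of $Z$. Let $W\subset X\times\bP^{r-1}$ be defined by the equations $y_if_j=y_jf_i$. As a set, $W$ is the union of $X'$ and $Z\times\bP^{r-1}$. A morphism $T\red\to X$ lifts to $W$ as soon as one of the $f_i$ divides all the others on $T\red$. So $W\DR\to X\DR$ is covering by Lemma \ref{lem:divisibility}, and the assertion follows from Lemma \ref{lem:closed} applied to $W$.

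From now on we omit the subscript $\mathrm{dR}$. Over $Z$, our morphism becomes an equivalence. Over $X'$ it becomes
\[ (X'\times_XX')\amalg_{E\times_ZE}E\to X' . \]
By Lemma \ref{lem:formal}(1), it suffices to show that the section of this morphism given by the diagonal is acyclic. As a set, $X'\times_XX'$ is the union of the diagonal $X'$ and of $E\times_ZE$, which meet in $E$. So
\[ X'\amalg_E(E\times_ZE)\to X'\times_XX' \]
is acyclic by Lemma \ref{lem:closed}. The section is the pushout of this morphism along the map to $X'$ induced by the projection $E\times_ZE\to E$.
\end{proof}

The second consequence concerns the disc. Put $I=\Sp\CC[\varepsilon]/(\varepsilon^2)$. A vector field on an analytic space $W$ is a morphism $\xi\colon W\times I\to W$ that restricts to the identity of $W$. Let $W/\xi$ be the coequalizer of $\pr$ and $\xi$ in stacks under $W$. It is a finite colimit of copies of $W$ and $W\times I$. A morphism $W/\xi\to F$ consists of a morphism $u\colon W\to F$ and a homotopy $u\circ\pr\simeq u\circ\xi$ relative to $W$.

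Let $D\subset\bA^1$ be a disc, with the vector field $\partial\colon(z,\varepsilon)\mapsto z+\varepsilon$. Since $D\DR$ is a sheaf of sets, $D\to D\DR$ factors uniquely through $D/\partial$.

\begin{prop}\label{prop:line}
The morphism $D/\partial\to D\DR$ is acyclic.
\end{prop}

\begin{proof}
Put
\[ I_n=\Sp\CC[z]/(z^{n+1}),\qquad J_n=\Sp\CC[z,\varepsilon]/(z^{n+1},z^n\varepsilon,\varepsilon^2). \]
Let $\widehat I\subset\bA^1$ be the substack of locally nilpotent functions. Then $\widehat I\simeq\colim I_n$. Indeed, $I_n$ is the derived zero locus of $z^{n+1}$. On stalks, the fiber of $\colim I_n\to\bA^1$ over $f$ is therefore the space of paths from $1$ to $0$ in $\cO_{T,t}[f^{-1}]$. It is contractible if $f$ is nilpotent and empty otherwise. Since $I_{n-1}\times I\subset J_n\subset I_n\times I$, we also get $\widehat I\times I\simeq\colim J_n$.

Both $\pr$ and $\partial$ map $J_n$ to $I_n$. Let $Q_n$ be their coequalizer under $I_n$. The morphism $D\to D\DR$ is an effective epimorphism, and translation identifies $D\times_{D\DR}D$ with $D\times\widehat I$. So the base change of $D/\partial\to D\DR$ to $D$ is the projection $D\times\colim Q_n\to D$. By Lemma \ref{lem:formal}(2), and since $Q_0=*$, it suffices to show that
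\begin{equation}\label{eq:Qn}
G(Q_n)\to G(Q_{n-1})
\end{equation}
is an equivalence for $n\ge1$, where $G=F(T\times-)$ with $F$ excisive and $T\in\dStn$.

Consider the squares
\[ \begin{tikzcd} I_{n-1}\arrow{r}\arrow{d}&I_{n-1}\times I\arrow{d}\\ I_n\arrow{r}&J_n\end{tikzcd}
\qquad\qquad
\begin{tikzcd} J_{n-1}\arrow{r}\arrow{d}[swap]{\partial}&I_{n-1}\times I\arrow{d}{\partial}\\ I_{n-1}\arrow{r}&I_n.\end{tikzcd} \]
In each of them the horizontal maps are closed immersions, and their ideals are identified by pullback. For the second square this is the formula $(z+\varepsilon)^n=nz^{n-1}\varepsilon$ on $I_{n-1}\times I$. By \eqref{eq:artinian}, the products of both squares with $T$ are Milnor squares. So $G$ takes both squares to pullbacks.

A point of $G(Q_n)$ is a point $u\in G(I_n)$ with a path $\pr^*u\simeq\partial^*u$ in $G(J_n)$ relative to $I_n$. Put $u'=u|_{I_{n-1}}$. By the first square, such a path is the same as a path $\pr^*u'\simeq\partial^*u$ in $G(I_{n-1}\times I)$ relative to $I_{n-1}$. The map \eqref{eq:Qn} restricts this path to $J_{n-1}$. Hence its fiber over $(u',h')$ consists of an extension $u$ of $u'$ and an extension of $h'$ to a path $\pr^*u'\simeq\partial^*u$ in $G(I_{n-1}\times I)$. This is the fiber of
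\[ G(I_n)\to G(I_{n-1}\times I)\times_{G(J_{n-1})}G(I_{n-1}) \]
over $(\pr^*u',h',u')$. It is contractible by the second square.
\end{proof}

\section{Crystals}

\begin{defin}
Let $X$ be an analytic space and $S$ a derived analytic space. A \emph{crystal} on $X$ with parameters in $S$ is a morphism of stacks $\cY\to S\times X\DR$. It is \emph{Artin} if its base change to every derived Stein space is an Artin stack. The \emph{constant crystal} with fiber $F$ is $F\times S\times X\DR$.
\end{defin}

For a stack $A$ over $S\times X\DR$, we write $\Gamma(A,\cY)$ for the space of sections of $\cY$ over $A$.

\begin{lem}\label{lem:sections}
Let $\cY$ be an Artin crystal, or a constant crystal with excisive fiber. Then $\Gamma(-,\cY)$ inverts acyclic morphisms.
\end{lem}

\begin{proof}
Let $A\to B$ be acyclic. Writing $B$ as a colimit, we may assume that it is a derived Stein space. For stacks over $B$, the space of sections is a fiber of $\Map(-,\cY_B)\to\Map(-,B)$. Both $\cY_B$ and $B$ are excisive by Theorem \ref{thm:excision}.
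\end{proof}

The sections of $\cY$ over open subsets form a sheaf $\Sol(\cY)$ on $S\topl\times X\topl$. Let $\varphi\colon S\to X\DR$ be a morphism, and let $\cY_\varphi\to S$ be the pullback of $\cY$ along its graph. For $s\in S$, restriction to the graph gives a map
\[ \rho_{s,\varphi}\colon\Sol(\cY)_{(s,\varphi(s))}=\colim_{U\ni s,\ V\ni\varphi(s)}\Gamma(U\times V\DR,\cY)\longrightarrow\colim_{U\ni s}\Gamma(U,\cY_\varphi). \]
When $\varphi$ is constant with value $x$, we write $\cY_x$ and $\rho_{s,x}$. We call $\cY$ \emph{integrable} if $\rho_{s,x}$ is an equivalence for all $s$ and $x$. This condition is local on $S$ and $X$.

\begin{prop}\label{prop:reduction}
Let $\cC$ be either the class of Artin crystals with underived parameter space, or the class of constant crystals with a given excisive fiber. If all crystals in $\cC$ on a disc are integrable, then all crystals in $\cC$ are integrable.
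\end{prop}

\begin{proof}
We first treat polydiscs, by induction on the dimension. Write $X=X_1\times D$ and $x=(x_1,z)$. Let $U$, $V$ and a disc $D'$ be neighbourhoods of $s$, $x_1$ and $z$. By Proposition \ref{prop:line} and Lemma \ref{lem:sections},
\[ \Gamma(U\times V\DR\times D'\DR,\cY)\simeq\Gamma(U\times V\DR\times D'/\partial,\cY). \]
The right hand side is a finite limit of spaces of sections over $U\times D'\times V\DR$ and $U\times D'\times I\times V\DR$. The same holds with $\{x_1\}$ in place of $V$.

Apply the induction hypothesis to the pullbacks of $\cY$, viewed as crystals on $X_1$ with parameters in $S\times D$ and $S\times D\times I$. They belong to $\cC$. Since filtered colimits commute with finite limits, restriction from $S\times X\DR$ to $S\times\{x_1\}\times D\DR$ is an equivalence on germs of sections. The further restriction to $S\times\{x\}$ is an equivalence by hypothesis. This settles the case of smooth $X$.

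In general, we may assume that $X$ is reduced and of finite dimension, and we argue by induction on $\dim X$. By resolution of singularities \cite{Hir,BM}, after shrinking $X$ we can make it smooth by finitely many blow-ups along nowhere dense closed subspaces. The centers and their preimages have dimension less than $\dim X$. So it suffices to prove the following, for a blow-up $\pi\colon X'\to X$ as in Proposition \ref{prop:blowup}: if the pullbacks $\cY_{X'}$, $\cY_E$, $\cY_Z$ are integrable, then so is $\cY$.

At points outside $Z$ this is clear. Let $x\in Z$ and put $K=\{s\}\times\pi^{-1}(x)$. Since $\pi$ is proper, Proposition \ref{prop:blowup} and Lemma \ref{lem:sections} give
\[ \Sol(\cY)_{(s,x)}\simeq\Sol(\cY_{X'})(K)\times_{\Sol(\cY_E)(K)}\Sol(\cY_Z)_{(s,x)} . \]
The map $\Sol(\cY_{X'})|_K\to\Sol(\cY_E)|_K$ is an equivalence on stalks, because integrability identifies both stalks with the germs at $s$ of sections of $\cY_x$. By (S1) and (S2), it is an equivalence on sections over $K$. Therefore $\Sol(\cY)_{(s,x)}\simeq\Sol(\cY_Z)_{(s,x)}$, and we conclude by the integrability of $\cY_Z$.
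\end{proof}

\begin{prop}\label{prop:global}
Let $F$ be a stack such that all constant crystals with fiber $F$ are integrable. Then $\RH^*\colon\bfMap(X\Be,F)\to\bfMap(X\DR,F)$ is an equivalence for every stack $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:colimits} we may assume that $X$ is a derived Stein space. Neither shape sees the derived structure, so we may assume that $X$ is underived. Fix $S\in\dStn$ and let $\cY$ be the constant crystal. Pullback from $S$ gives a map of sheaves $\pr^{-1}F_S\to\Sol(\cY)$. On stalks it is a section of $\rho_{s,x}$, so it is an equivalence.

By (S3), $F(S)\to F(S\times V\DR)$ is then an equivalence for every contractible open $V\subset X$. For such $V$ we have $V\Be\simeq*$. Thus $\RH^*\colon F(S\times V\Be)\to F(S\times V\DR)$ is a map of sheaves in $V$ that is an equivalence on a basis. It is an equivalence by (S1).
\end{proof}

\section{Riemann-Hilbert correspondence with Artin coefficients}

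We begin with linear coefficients, which will control the deformation theory in the nonlinear case. We use Deligne's theorem \cite[I.2.23]{Del} in the following form. Let $S$ be an analytic space, $D$ a disc and $r\colon S\times D\to S$ the projection. Then every coherent sheaf on $S\times D$ with a connection relative to $S$ is isomorphic to $(r^*\cG,\partial_z)$ for a coherent sheaf $\cG$ on $S$.

\begin{prop}\label{prop:linear}
For every stack $X$ and every derived analytic space $S$, the functor $\RH^*\colon\Coh(S\times X\Be)\to\Coh(S\times X\DR)$ is an equivalence.
\end{prop}

\begin{proof}
Apply Propositions \ref{prop:reduction} and \ref{prop:global} to the excisive stacks $\mathbf M_0$ and $\mathbf M_1$. In view of Proposition \ref{prop:line}, it suffices to show that
\[ p^*\colon\Coh(S)\to\Coh(S\times D/\partial) \]
is an equivalence for every $S$ and every disc $D$.

Let $\cF$ be an object of the target, with restrictions $\cF_0$ to $S\times D$ and $\cF_1$ to $S\times D\times I$. Pullback along $\pr$ and along $\partial$ gives two sections of the map of sheaves $\cF_1\to\cF_0$. The first identifies $\cF_1$ with $\cF_0\oplus\varepsilon\cF_0$. The second is then $1+\varepsilon\nabla$ for an $r^{-1}\cO_S$-linear map $\nabla\colon\cF_0\to\cF_0$. Computing mapping spaces in the limit category, we find
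\[ \Map(p^*\cG,\cF)\simeq\Map(\cG,p_*\cF),\qquad\text{where }p_*\cF\coloneqq\fib(\nabla\colon r_*\cF_0\to r_*\cF_0). \]

The second section is semilinear with respect to $f\mapsto f+\varepsilon\partial_zf$. So $\nabla$ induces a relative connection on each $\pi_i\cF_0$. By Deligne's theorem, $(\pi_i\cF_0,\nabla)\simeq(r^*\cG_i,\partial_z)$ with $\cG_i$ coherent on $\trunc S$. By Cartan's theorem, $\pi_i(r_*\cF_0)=r_*r^*\cG_i$. The sequence
\[ 0\to\cG_i\to r_*r^*\cG_i\xrightarrow{\ \partial_z\ }r_*r^*\cG_i\to0 \]
is exact. Indeed, the analogous sequence for $\cO_{\trunc S}$ is split by integration in $z$. Since $r_*r^*$ is exact on coherent sheaves, our sequence is obtained from that one by the ordinary tensor product with $\cG_i$.

Hence $\pi_i(p_*\cF)=\cG_i$, and $p_*\cF\in\Coh(S)$. As $r$ is flat, the unit and the counit are isomorphisms on homotopy sheaves.
\end{proof}

For Artin crystals, uniqueness of solutions is a consequence of existence.

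\begin{lem}\label{lem:existence}
Fix $S$, $X$, $\varphi$ and $s$. Suppose that $\rho_{s,\varphi}$ is surjective on $\pi_0$ for every Artin crystal defined near $(s,\varphi(s))$. Then it is an equivalence for every such crystal.
\end{lem}

\begin{proof}
Let $a$ and $b$ be germs of sections of $\cY$. The pullback along $(a,b)$ of the relative diagonal of $\cY$ is an Artin crystal defined near $(s,\varphi(s))$. Its restriction map is the map induced by $\rho_{s,\varphi}$ on the space of paths from $a$ to $b$. By iteration, $\rho_{s,\varphi}$ is surjective on $\pi_0$ of all iterated path spaces. So it is bijective on $\pi_0$ and on all homotopy groups.
\end{proof}

\begin{prop}\label{prop:underived}
Every Artin crystal with underived parameter space is integrable.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reduction}, we may assume that $X=D$ and $x=0$. By Lemma \ref{lem:existence}, it suffices to extend a germ $\sigma$ of a section over $S\times\{0\}$. We shrink all spaces as needed.

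The stack $\cY'=\cY\times_{D\DR}D$ is Artin. It is a substack of $\cY\times D$, because $D\DR$ is a sheaf of sets. Choose a chart $P\to\cY'$ and a lift $w\colon S\to P$ of $(\sigma,0)$. Since $S$ is underived, $w$ factors through $W=\trunc P$. Write $(c,z)\colon W\to\cY\times D$ for the restriction of the chart.

The morphism $(c\circ\pr,z+\varepsilon)\colon W\times I\to\cY'$ extends $(c,z)$. By Lemma \ref{lem:lifting}, near $w(s)$ it has a lift to $P$ that extends the inclusion of $W$. This lift factors through $W$, since $W\times I$ is underived. We obtain a vector field $\xi$ on $W$ with $\xi(z)=1$, and a homotopy $c\circ\xi\simeq c\circ\pr$ relative to $W$. Thus $c$ descends to a morphism $W/\xi\to\cY$, and $\xi$ kills the functions pulled back from $S$.

Next we integrate $\xi$. Embed $W$ and $S$ locally in affine spaces, and extend $\xi$ and $w$ to the ambient spaces. Cauchy's theorem with parameters gives a germ $\psi\colon S\times D\to\CC^N$ with $\partial_z\psi=\xi\circ\psi$ and $\psi|_{S\times0}=w$. Let $g$ be a column of generators of the ideal of $W$. Then $\xi(g)=Ag$ for a holomorphic matrix $A$. So $g\circ\psi$ solves a homogeneous linear differential equation in $z$ with initial value $0$. All its Taylor coefficients in $z$ vanish, and hence $g\circ\psi=0$. Therefore $\psi$ maps to $W$. By the properties of $\xi$, it is a section of $W\to S\times D$.

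The morphism $\psi$ carries $\partial$ to $\xi$, so it induces
\[ S\times D/\partial\to W/\xi\to\cY . \]
The composite to $S\times D\DR$ is the canonical morphism. This can be checked on $S\times D$, since $S\times D\DR$ takes discrete values on underived spaces. We have thus extended $\sigma$ to a section over $S\times D/\partial$. By Proposition \ref{prop:line} and Lemma \ref{lem:sections}, it comes from a section over $S\times D\DR$.
\end{proof}

The next lemma takes care of derived parameters.

\begin{lem}\label{lem:postnikov}
Let $V$ be a contractible analytic space and $S\in\dStn$. Let $\cY\to S\times V\DR$ be an Artin crystal and $\varphi\colon S\to V\DR$ a morphism. For $S'\to S$, put $A(S')=\Gamma(S'\times V\DR,\cY)$ and $B(S')=\Gamma(S',\cY_\varphi)$. Then
\[ A(S)\simeq A(\trunc S)\times_{B(\trunc S)}B(S). \]
\end{lem}

\begin{proof}
Call a morphism $S''\to S'$ over $S$ \emph{special} if $A(S')\simeq A(S'')\times_{B(S'')}B(S')$. If $g$ is special, then $h$ is special if and only if $hg$ is. Put $S_n=\mathrm t_{\le n}S$. We will use the formula
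\[ A(S')=\lim_{T\to V\DR}\Gamma(S'\times T,\cY), \]
where $T$ runs over derived Stein spaces. The spaces $S_n\times T$ and $S\times T$ have the same $n$-truncation. So Theorem \ref{thm:deformation}(2) gives $A(S)\simeq\lim A(S_n)$, and likewise for $B$. It therefore suffices to show that each $S_n\to S_{n+1}$ is special.

Consider the square of Theorem \ref{thm:deformation}(1) for $S$. It is a Milnor square made of closed immersions. By Theorem \ref{thm:basic}(2), its product with $T$ is again a Milnor square, and $S_n[M]\times T\simeq(S_n\times T)[\pr^*M]$. By Proposition \ref{prop:milnor}, both $A$ and $B$ take the square to a pullback. So it suffices to show that $d_0$ is special. This will follow if the zero section $S_n\to S_n[M]$ is special.

Let $\sigma\in A(S_n)$. As $T$ varies, the complexes of Theorem \ref{thm:deformation}(3) define an object $\mathbb L_\sigma\in\Coh(S_n\times V\DR)$. The fiber of $A(S_n[M])\to A(S_n)$ over $\sigma$ is $\Map(\mathbb L_\sigma,\pr^*M)$. The corresponding fiber for $B$ is $\Map(j^*\mathbb L_\sigma,M)$, where $j\colon S_n\to S_n\times V\DR$ is the graph of $\varphi$. Since $V$ is contractible, $\pr^*\colon\Coh(S_n)\to\Coh(S_n\times V\DR)$ is an equivalence by Proposition \ref{prop:linear}. Hence its left inverse $j^*$ is an equivalence, and the two fibers agree.
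\end{proof}

\begin{thm}\label{thm:cauchy}
Every Artin crystal $\cY\to S\times X\DR$ is integrable. More generally, $\rho_{s,\varphi}$ is an equivalence for every $\varphi\colon S\to X\DR$ and every $s\in S$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:postnikov} to contractible neighbourhoods of $\varphi(s)$ and small Stein neighbourhoods of $s$, and take the filtered colimit. This exhibits $\rho_{s,\varphi}$ as a base change of the corresponding map for $\trunc S$. Together with Proposition \ref{prop:underived}, it proves the first assertion.

For the second assertion we may likewise assume that $S$ is underived. By Lemma \ref{lem:existence}, it suffices to extend a germ $\sigma$ of a section of $\cY_\varphi$. Put $x=\varphi(s)$. The stacks $\cY_x$ and $\cY_\varphi$ have the same fiber over $s$. Choose a chart $P\to\cY_x$ through the point $\sigma(s)$. By the first assertion, with parameters in $P$, it extends after shrinking to a morphism
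\[ g\colon P\times V\DR\to\cY \]
over $S\times X\DR$, where $V$ is a neighbourhood of $x$. Pulling back along the graph of $\varphi$ gives $P\to\cY_\varphi$. Its fiber over $s$ is that of the chart, so this fiber is smooth.

Let $W$ be a chart of $P\times_{\cY_\varphi,\sigma}S$ through a point $w$ over $s$. Then the derived fiber $W_s$ is a manifold. Lift to $W$ coordinates on $W_s$ centered at $w$, and let $W'$ be their derived zero locus. Near $w$, the derived fiber of $W'\to S$ over $s$ is a reduced point. So $W'\to S$ is a closed immersion of germs, and $\cO_{S,s}\to\cO_{W',w}$ is an equivalence by Nakayama's lemma. Thus $\trunc W'\to S$ is an isomorphism near $w$, and $\sigma$ lifts to a germ $S\to P$ over $S$. The composite $S\times V\DR\to P\times V\DR\to\cY$ extends $\sigma$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $X$ be any derived analytic stack. Let $F$ be an Artin stack, or one of $\AnCoh$ and $\AnPerf$. Then
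\[ \RH^*\colon\bfMap(X\Be,F)\to\bfMap(X\DR,F) \]
is an equivalence. In the last two cases it is an equivalence of stacks of symmetric monoidal stable $\infty$-categories.
\end{thm}

\begin{proof}
For an Artin stack, combine Theorem \ref{thm:cauchy} with Proposition \ref{prop:global}. The case of $\AnCoh$ is Proposition \ref{prop:linear}.

The points $*\to X$ are jointly an effective epimorphism onto $X\Be$. So an object of $\Coh(S\times X\Be)$ is perfect if and only if its restrictions to all $S\times\{x\}$ are. These points factor through $X\DR$. Hence $\RH^*$ preserves and detects perfect objects, which gives the case of $\AnPerf$. Finally, pullback functors are exact and symmetric monoidal.
\end{proof}

\begin{cor}
Let $X$ be a stack with the homotopy type of a finite CW complex, for example a compact analytic space. If $Y$ is Artin (resp.\ geometric), then so is $\bfMap(X\DR,Y)$.
\end{cor}

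\begin{proof}
The stack $\bfMap(X\Be,Y)$ is a finite limit of copies of $Y$.
\end{proof}

For a crystal $\cY\to X\DR$, let $\bfSol(\cY)$ be its sheaf of stacks of horizontal sections. It sends an open set $V\subset X$ to the stack $T\mapsto\Gamma(T\times V\DR,\cY)$.

\begin{cor}\label{cor:ff}
For every analytic space $X$, the functor $\bfSol$ from Artin crystals on $X$ to $\dAnSt$-valued sheaves on $X\topl$ is fully faithful.
\end{cor}

\begin{proof}
View $\bfSol$ as a functor from all crystals to presheaves on the category of pairs $(V,T)$. It has a left adjoint $\nu$, which sends the presheaf represented by $(V,T)$ to $T\times V\DR$. We show that the counit is an equivalence on an Artin crystal $\cY$.

For $\varphi\colon S\to X\DR$ and $s\in S$, let $e$ be the functor that sends a crystal to the germs at $s$ of its sections over $\varphi$. These functors preserve colimits and jointly detect equivalences. For a presheaf $\cG$, the unit followed by $\rho_{s,\varphi}$ gives a map
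\[ \colim_{U\ni s,\ V\ni\varphi(s)}\cG(V,U)\to e(\nu\cG). \]
Suppose that $\cG$ is represented by $(V_0,T_0)$. Then both sides are the space of germs of maps $(S,s)\to T_0$ if $\varphi(s)\in V_0$, and both are empty otherwise. By colimits, the map is an equivalence for all $\cG$. For $\cG=\bfSol(\cY)$, its composite with the counit is $\rho_{s,\varphi}$, which is an equivalence by Theorem \ref{thm:cauchy}.
\end{proof}

For a morphism $f\colon X\to S$ of derived analytic spaces, put $(X/S)\DR=X\DR\times_{S\DR}S$. We call $f$ \emph{locally trivial} if $f\red$ is, locally on $X$, a projection $U\red\times W\to U\red$, with $U\subset S$ open and $W$ any reduced analytic space. Smooth morphisms are locally trivial.

\begin{cor}\label{cor:relative}
Let $f\colon X\to S$ be locally trivial. Let $F$ be $\Map_S(-,Y)$ for an Artin stack $Y$ over $S$, or one of $\Coh$ and $\Perf$. Then the sheaf $V\mapsto F((V/S)\DR)$ on $X\topl$ is the inverse image under $f$ of the sheaf $U\mapsto F(U)$ on $S\topl$.
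\end{cor}

\begin{proof}
Pullback gives a map from the inverse image to the first sheaf. Locally $(X/S)\DR\simeq U\times W\DR$. So this map is an equivalence on stalks, by Theorem \ref{thm:cauchy} in the first case and by Theorem \ref{thm:main} in the other two.
\end{proof}

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:main} fails for general $F$. The stack $F=\bA^1\DR$ is compatible with Postnikov towers and has cotangent complex zero. Yet its identity morphism does not factor through $\bA^1\Be\simeq*$.

Corollary \ref{cor:relative} fails for general $f$. For the inclusion $\{0\}\to S=\bA^1$ and $Y=S\times\bA^1$, the comparison map is the inclusion of convergent power series into formal ones. We do not determine the exact class of morphisms for which it holds.
\end{rem}

\end{document}
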